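\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title{The Growth of Sobolev Norms for the Ikeda Map with Diffraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37L30, 35Q55; Secondary 37D25, 78A60}
\keywords{Ikeda map; growth of Sobolev norms; Lyapunov exponent; attractor; optical turbulence}

\begin{abstract}
We prove that the Ikeda map with diffraction on $\T^d$ has no attractor in $H^s$, $s>d/2$, when the diffraction parameter is an irrational multiple of $\pi$ and the pump exceeds an explicit threshold. In spite of the loss, every orbit is exponentially unstable, almost every orbit grows exponentially in its own Sobolev norm, and generic smooth orbits are unbounded in $H^\sigma$ for all $\sigma>d/2$.
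\end{abstract}

\maketitle

\section{Introduction and main results}

Consider a plane light wave in a ring cavity filled with a Kerr medium. After one round trip its amplitude $z\in\C$ becomes
\begin{equation}\label{plane}
a+b\,e^{ig|z|^2}z,\qquad 0<|b|<1,
\end{equation}
where $a$ is the pump, $b$ accounts for loss and detuning, and $g\in\mathbb R$ is the Kerr constant. This is the Ikeda map \cite{I,IDA}, a standard model of optical chaos. It has a compact global attractor, and both stable cycles and chaotic regimes are observed as the parameters vary (see \cite{HJM}).

If the beam depends on a transverse variable $x$, diffraction has to be included and the phase space becomes infinite dimensional. McLaughlin, Moloney and Newell \cite{MMN} found that the fixed points of (\ref{plane}) are more unstable to short transverse waves than to plane waves. One way to study the resulting dynamics is to average over the round trip. This gives the Lugiato--Lefever equation \cite{LL}, a damped and driven nonlinear Schr\"odinger equation, for which there is a complete picture in one dimension. Ghidaglia \cite{Gh} constructed a finite dimensional weak attractor. The attractor is in fact compact and regular (Goubet \cite{Go}), even for $L^2$ data (Molinet \cite{Mo}). Thus small scales die out in the averaged model.

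Without averaging, the linear instability of a plane wave recurs in infinitely many bands of wave numbers (see \cite{PN}). Huang and McDonald \cite{HM} proposed that a system with such bands spontaneously generates structure on all scales, which they call a spatial fractal. For ring cavities this prediction is supported by linear analysis and simulations \cite{HC,Bos}. The basic model is a cavity containing a thin Kerr slice, in which the nonlinearity and the diffraction act one after the other. Linear analysis describes only a neighborhood of the plane wave, and it leaves open the following question:

\vskip8pt
{\it Do smooth fields in a lossy thin-slice cavity develop arbitrarily fine structure, or does the instability saturate on an attractor made of regular fields?}
\vskip8pt

The same model without pump and loss is called the Gross--Pitaevskii map. Exponential growth of its kinetic energy was reported in \cite{MG}. Guarneri \cite{Gu} computed its Lyapunov exponents, analytically at stationary states and numerically elsewhere. (The instability of its plane waves goes back to \cite{WH}.) This suggests a second question for the cavity:

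\vskip8pt
{\it Is the Lyapunov exponent positive away from the stationary states, and do small scales grow at an exponential rate?}
\vskip8pt

We know of no earlier rigorous result on either question beyond the linear analysis of stationary states. The aim of this paper is to answer both, for periodic beams in any dimension and above an explicit pump threshold.

Let $\T^d=(\mathbb R/2\pi\Z)^d$ carry its normalized measure, and write $e_k=e^{ik\cdot x}$ and $\la k\ra=1+|k|$. The thin-slice cavity is described by $u_{n+1}=\Phi(u_n)$, $u_0=u$, where
\begin{equation}\label{map}
\Phi(u)=a+b\,UF(u),\qquad F(u)=e^{ig|u|^2}u,\qquad Ue_k=e^{-i\tau|k|^2}e_k .
\end{equation}
Here $a\in C^\infty(\T^d)$ is not identically zero, $R=|b|\in(0,1)$ and $\tau\in\mathbb R$. Since $\|u_{n+1}\|_2\le\|a\|_2+R\|u_n\|_2$, every orbit is bounded in $L^2$. Put
\begin{equation*}
\ell(t)=\frac12\log(1+g^2t^4),\qquad t_0=\frac{\|a\|_2^2}{4\|a\|_\infty},\qquad t_1=\frac{2\|a\|_\infty}{1-R^2},
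\end{equation*}
and define
\begin{equation}\label{lambda}
\ell_*=\min_{t_0\le t\le t_1}\frac{t_0}{t}\,\ell(t),\qquad \lambda=\log R+\ell_* .
\end{equation}
For fixed $a$ and $R$ one has $\lambda\to+\infty$ as $|g|\to\infty$.

\begin{theorem}\label{main}
Let $d\ge1$. Assume that $\tau/\pi$ is irrational and $\lambda>0$. Then:
\begin{itemize}
\item[(1)] Every orbit is exponentially unstable. For $s>d/2$ and $u\in H^s$ there is $c>0$ such that
\begin{equation*}
\|D\Phi^n(u)-\mathcal K\|_{H^s\to H^s}\ge c\,e^{\lambda n}
\end{equation*}
for all $n\ge1$ and all compact real-linear operators $\mathcal K$.

\item[(2)] Almost every orbit grows exponentially. Let $s\ge\lfloor d/2\rfloor+1$, $\phi\in H^s$, $\gamma>0$ and
\begin{equation}\label{random}
u=\phi+\sum_{k\in\Z^d}\gamma_k\xi_ke_k,\qquad \gamma_k=\frac{\gamma\,\la k\ra^{-s-d/2}}{\log(2+|k|)},
\end{equation}
where the $\xi_k$ are independent standard complex Gaussian variables. Then almost surely $u\in H^s$ and
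\begin{equation*}
\limsup_{n\to\infty}\frac1n\log\|u_n\|_{H^s}\ge\lambda .
\end{equation*}
If $\tau/2\pi$ is Diophantine, then almost surely
\begin{equation*}
\liminf_{n\to\infty}\frac1n\log\max_{m\le n}\|u_m\|_{H^s}\ge\lambda .
\end{equation*}

\item[(3)] Generic smooth orbits are unbounded. For all $u$ in a dense $G_\delta$ subset of $C^\infty(\T^d)$,
\begin{equation*}
\sup_n\|u_n\|_{H^\sigma}=\infty\qquad\mbox{for every }\sigma>d/2 .
\end{equation*}

\item[(4)] There is no attractor, not even a local one. If $d/2<\sigma\le s$, the set of $u\in H^s$ whose orbit is bounded in $H^\sigma$ is meager in $H^s$.
\end{itemize}
\end{theorem}

\begin{remark}
The function $\ell(t)/t$ first increases and then decreases, so the minimum in (\ref{lambda}) is attained at $t_0$ or $t_1$. For a constant pump and $R$ close to $1$, it follows that $\lambda>0$ whenever $|g||a|^2\ge17\sqrt{1-R^2}$. The threshold therefore tends to zero with the loss.
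\end{remark}

\begin{remark}
Neither assumption can be dropped. For small $|g|$ the contraction principle gives an attracting fixed point in $H^s$.

For $\tau=2\pi$ and constant $a$, the map acts pointwise by (\ref{plane}). Take a large constant $z$, choose $\arg b$ so that $be^{ig|z|^2}(1+ig|z|^2)$ is purely imaginary, and put $a=z-bF(z)$. Then $\lambda>0$, but $z$ is a fixed point with multipliers $\pm iR$, so it is attracting.
\end{remark}

\begin{remark}
We do not claim that the threshold is optimal, and we compute no fractal dimension. The rate in (2) concerns the norm that matches the regularity of the data. Part (3) concerns low norms of $C^\infty$ data and gives no rate.
\end{remark}

The proof has three ingredients. First, the pump prevents the field from concentrating on small sets (Section \ref{sec:norm}). Second, at high frequency the phase $\tau|k|^2$ acts on the linearized equation as a free parameter, while the orbit stays fixed. Averaging over it gives a lower bound, in the spirit of Herman's method \cite{He}. This proves (1) and (2) in Sections \ref{sec:lin} and \ref{sec:as}. Third, every term in the Taylor expansion of $\Phi^n$ has a copy of almost the same size at high frequency. Thus sensitive dependence on the data forces growth of norms (Section \ref{sec:smooth}).

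In the third step, the approximation by polynomials over blocks of time is borrowed from Yomdin \cite{Y}. The use of Baire's theorem to pass from finite time growth to unbounded orbits follows \cite{Ha,GG}. In Lemma \ref{tame} we separate the largest index of a monomial from the others, as is done for subadditive weights in \cite{B,CLSY}.

\section{The Norms and the Intensity of the Field}\label{sec:norm}

For $\kappa,s\ge0$ set
\begin{equation*}
\|u\|_{A^\kappa}=\sum_k\la k\ra^\kappa|\hat u(k)|,\qquad \|u\|_{H^s}^2=\sum_k\la k\ra^{2s}|\hat u(k)|^2,
\end{equation*}
and write $A=A^0$. The spaces $A^\kappa$, and $H^s$ for $s>d/2$, are Banach algebras, and $H^s\subset A^\kappa$ if $\kappa<s-d/2$. The operator $U$ and complex conjugation are isometries of all of them. Hence $\Phi$ is smooth on each of these algebras and continuous on $C^\infty$.

Throughout, $q\ge2$ denotes the denominator of a continued fraction convergent of $\tau/2\pi$. There are infinitely many such $q$. We put
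\begin{equation*}
N=q^2,\qquad I_N=[N,2N)^d\cap\Z^d,
\end{equation*}
and let $\Pi_N$ be the projection on the frequencies $|k|\ge N/2$. The symbol $\avg$ denotes the mean over a finite set.

The growth along an orbit will be measured by
\begin{equation}\label{Sn}
S_n(u)=n\log R+\sum_{m=0}^{n-1}\int_{\T^d}\ell(|u_m|)\,dx .
\end{equation}

\begin{lemma}\label{intensity}
For every $u\in L^2$ and $n\ge1$,
\begin{equation*}
S_n(u)\ge\lambda n-\ell_*\left(1+2\|u\|_2^2/\|a\|_2^2\right).
\end{equation*}
\end{lemma}

\begin{proof}
Since $|F(u)|=|u|$, we have $\|u_m-a\|_2^2=R^2\|u_{m-1}\|_2^2$. This can be written as
\begin{equation*}
2\,\mathrm{Re}\int u_m\bar a\,dx-\|a\|_2^2-(1-R^2)\|u_m\|_2^2=R^2\left(\|u_m\|_2^2-\|u_{m-1}\|_2^2\right).
\end{equation*}
Let $Z(t)=2\|a\|_\infty t-\|a\|_2^2-(1-R^2)t^2$. Summing over $m$, we get
\begin{equation}\label{balance}
\sum_{m=1}^{n-1}\int Z(|u_m|)\,dx\ge-\|u\|_2^2 .
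\end{equation}
We claim that
\begin{equation}\label{pointwise}
\ell(t)\ge\ell_*\left(1+2Z(t)/\|a\|_2^2\right)\qquad\mbox{for all }t\ge0 .
\end{equation}

\textbf{Case 1.} $t\le t_0$ or $t\ge t_1$. Then $Z(t)\le-\|a\|_2^2/2$, and the right side of (\ref{pointwise}) is not positive.

\textbf{Case 2.} $t_0\le t\le t_1$. Then $1+2Z(t)/\|a\|_2^2\le t/t_0$, and (\ref{pointwise}) follows from (\ref{lambda}).

Now insert (\ref{pointwise}) in the terms $1\le m\le n-1$ of (\ref{Sn}), drop the nonnegative term $m=0$, and use (\ref{balance}).
\end{proof}

\section{The Linearized Equation}\label{sec:lin}

\subsection{Derivation of the linearized equation}
One has $DF(u)h=\alpha(u)h+\beta(u)\bar h$, where
\begin{equation*}
\alpha(u)=e^{ig|u|^2}(1+ig|u|^2),\qquad\beta(u)=ig\,e^{ig|u|^2}u^2 .
\end{equation*}
Note that $\log|\alpha(u)|=\ell(|u|)$. Write $\alpha_m=\alpha(u_m)$ and $\beta_m=\beta(u_m)$. Since $\overline{Uh}=U^{-1}\bar h$, the pair $(h,\bar h)$ is propagated by
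\begin{equation}\label{cocycle}
\mathcal A_m=\begin{pmatrix}bU&0\\0&\bar bU^{-1}\end{pmatrix}\begin{pmatrix}\alpha_m&\beta_m\\\bar\beta_m&\bar\alpha_m\end{pmatrix}.
\end{equation}
Let $(P_n,P_n')$ be the first row of $\mathcal A_{n-1}\cdots\mathcal A_0$. Then
\begin{equation}\label{PP}
D\Phi^n(u)h=P_nh+P_n'\bar h .
\end{equation}

\subsection{The growth of the solutions}

\begin{lemma}\label{average}
Let $0<\kappa\le1$, and suppose that $\|\alpha_m\|_{A^\kappa}+\|\beta_m\|_{A^\kappa}\le\Gamma$ for $0\le m<n$. Then
\begin{equation*}
\avg_{k\in I_N}\|\Pi_NP_ne_k\|_2^2\ge e^{2S_n(u)}-C\sqrt n\,\Gamma^{2n}q^{-\kappa/2},
\end{equation*}
where $C$ depends on $d$ only.
\end{lemma}

\begin{proof}
Multiply out the matrices (\ref{cocycle}) and expand each coefficient in a Fourier series. This gives
\begin{equation}\label{paths}
P_ne_k=\sum_{\epsilon,l}c(\epsilon,l)\exp\Big(-i\tau\sum_{m=1}^n\epsilon_m|k+l_1+\dots+l_m|^2\Big)e_{k+l_1+\dots+l_n},
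\end{equation}
where $\epsilon\in\{\pm1\}^n$ with $\epsilon_n=1$, and $l\in(\Z^d)^n$. The numbers $c(\epsilon,l)$ do not depend on $k$, and
\begin{equation}\label{weight}
\sum_{\epsilon,l}|c(\epsilon,l)|\big(1+|l_1|+\dots+|l_n|\big)^\kappa\le\Gamma^n .
\end{equation}
Let $P_{n,j}$ be the part of (\ref{paths}) in which exactly $j$ signs are negative. In particular,
\begin{equation*}
P_{n,0}=b^n\,U\alpha_{n-1}\cdots U\alpha_0 .
\end{equation*}

\textbf{Step 1. The cross terms.}
By (\ref{paths}) and (\ref{weight}), the function
\begin{equation*}
k\longmapsto\sum_{j\ne j'}\la P_{n,j}e_k,P_{n,j'}e_k\ra_{L^2}
\end{equation*}
is a combination of exponentials $e^{i\tau\psi(k)}$, with coefficients of total modulus at most $\Gamma^{2n}$. Each $\psi$ is an integer polynomial with quadratic part $2(j-j')|k|^2$ for some $j\neq j'$. Lemma \ref{weyl} with $H=4n$ gives
\begin{equation}\label{step1}
\avg_{I_N}\|P_ne_k\|_2^2\ge\avg_{I_N}\|P_{n,0}e_k\|_2^2-8\Gamma^{2n}\sqrt{n/q}.
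\end{equation}

\textbf{Step 2. The determinant.}
Translating all the $\alpha_m$ by the same vector does not change $\|P_{n,0}e_k\|_2$. The mean of a Riemann sum over all translations equals the integral. So we may assume that
\begin{equation*}
\sum_{m<n}\ \avg_{x\in\mathcal G}\log|\alpha_m(x)|\ge\sum_{m<n}\int\log|\alpha_m|\,dx,\qquad\mathcal G=\tfrac{2\pi}N\Z^d/2\pi\Z^d .
\end{equation*}
The $e_k$, $k\in I_N$, form an orthonormal basis of the functions on the grid $\mathcal G$. On this space let $\widetilde Ue_k=e^{-i\tau|k|^2}e_k$ for $k\in I_N$, and let $\widetilde P=b^n\widetilde U\alpha_{n-1}\cdots\widetilde U\alpha_0$. Multiplication by $\alpha_m$ has determinant $\prod_{\mathcal G}\alpha_m(x)$. The inequality of arithmetic and geometric means, applied to the squared singular values of $\widetilde P$, yields
\begin{equation}\label{step2}
\avg_{I_N}\|\widetilde Pe_k\|_2^2\ge|\det\widetilde P|^{2/N^d}\ge e^{2S_n(u)} .
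\end{equation}

The vector $\widetilde Pe_k$ has the same expansion as $P_{n,0}e_k$, except that frequencies are reduced modulo $N$ into $I_N$. Suppose that all lattice points within distance $q$ of $k$ lie in $I_N$. Then the terms with $\sum|l_m|\le q$ agree, and by (\ref{weight}) the two norms differ by at most $2\Gamma^nq^{-\kappa}$. The remaining $k$ form a fraction at most $C/q$ of $I_N$, and both norms are always at most $\Gamma^n$. Hence
\begin{equation}\label{step3}
\avg_{I_N}\|P_{n,0}e_k\|_2^2\ge\avg_{I_N}\|\widetilde Pe_k\|_2^2-C\Gamma^{2n}q^{-\kappa}.
\end{equation}

\textbf{Step 3. The projection.}
Since $|k|\ge N$ on $I_N$, (\ref{weight}) gives $\|(1-\Pi_N)P_ne_k\|_2\le\Gamma^n(N/2)^{-\kappa}$. Together with (\ref{step1})--(\ref{step3}), this proves the lemma.
\end{proof}

If $u\in A^\kappa$ for some $\kappa>0$, we may fix $n$ and let $q\to\infty$. In view of Lemma \ref{intensity},
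\begin{equation}\label{sup}
\liminf_{q\to\infty}\ \max_{k\in I_N}\|\Pi_NP_ne_k\|_2\ge e^{S_n(u)}\ge c\,e^{\lambda n},
\end{equation}
where $c>0$ does not depend on $n$.

\begin{proof}[Proof of Theorem \ref{main} (1)]
By (\ref{PP}),
\begin{equation*}
2P_ne_k=D\Phi^n(u)e_k-iD\Phi^n(u)(ie_k).
\end{equation*}
So for every large $q$, (\ref{sup}) provides $k\in I_N$ and $h\in\{e_k,ie_k\}$ such that
\begin{equation*}
\|D\Phi^n(u)h\|_{H^s}\ge\tfrac c2(N/2)^se^{\lambda n}\ge c'e^{\lambda n}\|h\|_{H^s}.
\end{equation*}
As $q\to\infty$, the vectors $h/\|h\|_{H^s}$ tend weakly to zero. Their images under $\mathcal K$ therefore tend to zero in norm.
\end{proof}

\section{Exponential Growth for Almost All Data}\label{sec:as}

\begin{proof}[Proof of Theorem \ref{main} (2)]
Since $\sum\gamma_k^2\la k\ra^{2s}<\infty$, we have $u\in H^s$ almost surely. Call $n$ admissible if some denominator $q$ satisfies
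\begin{equation}\label{admissible}
n^3\le\log q\le n^4 .
\end{equation}
There are infinitely many admissible $n$. If $\tau/2\pi$ is Diophantine, each denominator is bounded by a fixed power of the previous one, and all large $n$ are admissible. It is thus enough to prove that, almost surely,
\begin{equation}\label{goal}
\max_{m\le n}\|u_m\|_{H^s}>n^{-10}e^{\lambda n}\qquad\mbox{for all large admissible }n .
\end{equation}

Fix $L>0$, a large admissible $n$, and $q$ as in (\ref{admissible}). Constants below are independent of $n$. Split
\begin{equation*}
u=v+h,\qquad h=\sum_{k\in I_N}\gamma_k\xi_ke_k,
\end{equation*}
so that $v$ and $h$ are independent. Since $\mathbb E\|h\|_{H^s}^2\le C(\log N)^{-2}$, we have
\begin{equation*}
\mathbb P(\|h\|_{H^s}>1)\le Cn^{-6}.
\end{equation*}
Let $E_n$ be the event that $\|u\|_2\le L$, $\|h\|_{H^s}\le1$ and the inequality in (\ref{goal}) fails. We will show that $\mathbb P(E_n)\le Cn^{-6}$. Then (\ref{goal}) follows from the Borel--Cantelli lemma, on letting $L\to\infty$.

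\textbf{Step 1. Linearization on $E_n$.}
Put $s_0=\lfloor d/2\rfloor+1$, so that $H^{s_0}\subset A^{1/4}$. For real $\theta$, the chain rule and the Gagliardo--Nirenberg inequalities give
\begin{equation*}
\|e^{i\theta}\|_{H^{s_0}}\le C(1+\|\theta\|_{H^{s_0}})^{s_0}.
\end{equation*}
Hence on $E_n$ the $A^{1/4}$ norms of $u_m$ and $e^{ig|u_m|^2}$ are at most $e^{Cn}$ for $m\le n$. Moreover,
\begin{equation*}
e^{ig|u_m+w|^2}=e^{ig|u_m|^2}\,e^{ig(2\mathrm{Re}(\bar u_mw)+|w|^2)} .
\end{equation*}
So there is a deterministic $\Gamma=e^{Cn}$ such that, whenever $\|z-u_m\|_{A^{1/4}}\le1/\Gamma$,
\begin{equation}\label{Gamma}
\|\alpha(z)\|_{A^{1/4}}+\|\beta(z)\|_{A^{1/4}}\le\Gamma,\qquad\sup_x|D^2F(z(x))|\le\Gamma .
\end{equation}
By (\ref{admissible}), $\Gamma^n=N^{o(1)}$.

On $E_n$ we also have $\|h\|_2\le N^{-s}$ and, since $s-d/2\ge1/2$, $\|h\|_{A^{1/4}}\le CN^{-1/4}$. Let $v_m=\Phi^m(v)$. Induction on $m\le n$, using (\ref{Gamma}), gives
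\begin{equation*}
\|u_m-v_m\|_{A^{1/4}}\le C\Gamma^mN^{-1/4}\le1/\Gamma,\qquad\|u_m-v_m\|_2\le\Gamma^mN^{-s}.
\end{equation*}
By Taylor's formula, $u_{m+1}-v_{m+1}$ differs from $D\Phi(v_m)(u_m-v_m)$ in $L^2$ by at most $\Gamma\|u_m-v_m\|_\infty\|u_m-v_m\|_2$. Summing these errors, we obtain
\begin{equation*}
\|u_n-v_n-D\Phi^n(v)h\|_2\le Cn\Gamma^{3n}N^{-s-1/4}\le N^{-s-1/8}.
\end{equation*}
Put $Y=\Pi_ND\Phi^n(v)h$. Since $\|\Pi_Nu_n\|_2\le(N/2)^{-s}\|u_n\|_{H^s}$, on $E_n$ one has
\begin{equation}\label{small}
\|\Pi_Nv_n+Y\|_2\le CN^{-s}n^{-10}e^{\lambda n}.
\end{equation}

\textbf{Step 2. The conditional probability.}
Call $v$ good if $\|v\|_2\le L+1$ and the first inequality in (\ref{Gamma}) holds at $z=v_m$ for all $m<n$. This property depends on $v$ only, and by Step 1 it holds on $E_n$.

Condition on a good $v$, and let $P_n,P_n'$ refer to its orbit. Then $Y$ is a centered Gaussian vector. Since $\mathbb E\xi_k^2=0$,
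\begin{equation*}
\mathbb E\|Y\|_2^2=\sum_{k\in I_N}\gamma_k^2\left(\|\Pi_NP_ne_k\|_2^2+\|\Pi_NP_n'e_{-k}\|_2^2\right)\ge cN^{-2s}n^{-8}e^{2\lambda n}.
\end{equation*}
Here we used Lemma \ref{average} with $\kappa=1/4$, Lemma \ref{intensity} and (\ref{admissible}). By Lemma \ref{ball}, the conditional probability of (\ref{small}) is at most $Cn^{-6}$. Hence $\mathbb P(E_n)\le Cn^{-6}$.
\end{proof}

\section{Unbounded Orbits for Smooth Data}\label{sec:smooth}

The argument of Section \ref{sec:as} follows a perturbation only while it obeys the linearized equation. For smooth data and low norms this is not enough, and we need the following nonlinear statement.

\begin{lemma}\label{key}
Let $0<\kappa\le1$ and $s\ge1$, and put $\delta=\kappa\lambda/(8s)$. Suppose that $u\in C^\infty$ and
\begin{equation*}
K=\sup_{m\ge0}\|u_m\|_{A^\kappa}<\infty .
\end{equation*}
Then for infinitely many $n$ there are a trigonometric polynomial $h$ and a time $m\le n$ with
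\begin{equation*}
\|h\|_{H^s}\le e^{-\delta n},\qquad\|\Phi^m(u+h)\|_{A^\kappa}\ge e^{\delta n}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\mathbb X=A\times A$ with the norm $\|(v,w)\|=\|v\|_A+\|w\|_A$. This is an $\ell^1$ space with basis $e_k^+=(e_k,0)$, $e_k^-=(0,e_k)$. The entire map
\begin{equation*}
\Psi(v,w)=\left(a+bU(e^{igvw}v),\ \bar a+\bar bU^{-1}(e^{-igvw}w)\right)
\end{equation*}
sends $(z,\bar z)$ to $(\Phi(z),\overline{\Phi(z)})$. For $\mathbf h\in\mathbb X$ define
\begin{equation*}
\Psi_j(\mathbf h)=\Psi\big((u_j,\bar u_j)+\mathbf h\big)-(u_{j+1},\bar u_{j+1}),\qquad G_m=\Psi_{m-1}\circ\dots\circ\Psi_0,
\end{equation*}
with $G_0=\mathrm{id}$. Fix $\Lambda\ge\max(1,\delta)$ so large that Lemma \ref{tame} holds and every $\Psi_j$ is $e^\Lambda$-Lipschitz on the unit ball. This is possible because $K<\infty$.

For a large denominator $q$ we use the following parameters:
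\begin{itemize}
\item[] $n=\lfloor\kappa\log N/(4\delta)\rfloor$, the length of the time interval,
\item[] $\rho=e^{-\delta n}$, the radius of a tube around the orbit, so that $N^\kappa\ge\rho^{-4}$,
\item[] $T=\lfloor\delta n/(2\Lambda)\rfloor$, the length of a block of time,
\item[] $B=e^{\varepsilon n}$, the frequency cutoff for the coefficients.
\end{itemize}
A degree $D$, then $\varepsilon>0$, and then an exponent $S$ will be chosen independently of $n$. All estimates are meant for $q$ large.

\textbf{Step 1. The exit radius.}
The function
\begin{equation*}
M(t)=\max_{m\le n}\ \sup_{\|\mathbf h\|\le t}\|G_m(\mathbf h)\|
\end{equation*}
is continuous, with $M(0)=0$ and $M(t)\ge t$. Choose $\eta\in(0,\rho]$ with $M(\eta)=\rho$, and fix a time $m\le n$ at which the maximum is attained.

Cauchy's estimate gives $\|DG_n(0)\|\le\rho/\eta$. On the other hand, $DG_n(0)=\mathcal A_{n-1}\cdots\mathcal A_0$, so that $\|DG_n(0)\|\ge\sup_k\|P_ne_k\|_2$. In view of (\ref{sup}),
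\begin{equation}\label{eta}
\eta\le C\rho\,e^{-\lambda n}.
\end{equation}

\textbf{Step 2. Approximation by a polynomial of bounded degree.}
A composition of $t\le T$ consecutive maps $\Psi_j$ is $e^{\Lambda t}$-Lipschitz on the ball of radius $\rho^{1/2}$, and it sends this ball into the unit ball. Fix an integer $r_0\ge10+2\Lambda/\delta$. By Cauchy's estimate, on the ball of radius $2\rho$ such a composition differs from its Taylor polynomial of degree $r_0$ by at most
\begin{equation*}
\sum_{r>r_0}(2\rho^{1/2})^r\le\rho^{r_0/2}\le e^{-\Lambda n}\rho^5 .
\end{equation*}

Cut $G_m$ into at most $J=\lceil4\Lambda/\delta\rceil+1$ such compositions, and replace each by its Taylor polynomial. For $\|\mathbf h\|\le\eta$ the exact iterates stay in the ball of radius $\rho$. By induction over the blocks, the accumulated error never exceeds $J\rho^5$, so the approximate iterates stay in the ball of radius $2\rho$. We obtain a polynomial map $Q$ of degree at most $D=r_0^J$, with $Q(0)=0$ and
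\begin{equation}\label{poly}
\|G_m(\mathbf h)-Q(\mathbf h)\|\le\rho^4\qquad\mbox{for }\|\mathbf h\|\le\eta .
\end{equation}

Write $G_m(\mathbf h)=\sum_{r\ge1}\mathcal T_r(\mathbf h,\dots,\mathbf h)$ with symmetric multilinear maps $\mathcal T_r$. The supremum of $\|Q\|$ on the ball of radius $\eta$ is at least $\rho/2$. So one of the homogeneous parts of $Q$, of degree $r\le D$, has supremum at least $\rho/(2D)$ there. By (\ref{poly}) and Cauchy's estimate, it differs from the corresponding part of $G_m$ by at most $\rho^4$.

On an $\ell^1$ space, the norm of a multilinear map is the supremum of its norms on basis vectors. Hence there are signs $\epsilon_1,\dots,\epsilon_r$, fixed from now on, such that
\begin{equation}\label{large}
\mathcal T(\mathbf k):=\eta^r\,\mathcal T_r(e_{k_1}^{\epsilon_1},\dots,e_{k_r}^{\epsilon_r})\quad\mbox{satisfies}\quad\|\mathcal T(\mathbf k^0)\|\ge\frac\rho{4D}
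\end{equation}
for some $\mathbf k^0\in(\Z^d)^r$. So far nothing is known about the size of $\mathbf k^0$ or of the frequencies of $\mathcal T(\mathbf k^0)$.

\textbf{Step 3. Moving the large term to frequency $N$.}
Up to degree $D$, each component of the Taylor series of $\Psi_j$ is a sum of terms
\begin{equation*}
U^{\pm1}\big(f(u_j,\bar u_j)\,v^{i}w^{i'}\big),
\end{equation*}
where $f$ runs through a fixed finite set of entire functions. Composing these series, we see that $\mathcal T(\mathbf k)$ is a sum of at most $e^{Cn}$ terms, indexed by trees with $r$ leaves and $m$ levels. Each term is built from $e_{k_1},\dots,e_{k_r}$ by at most $Dn$ operations. One operation multiplies together some functions already built and one coefficient $f(u_j,\bar u_j)$, and then applies $U^{\pm1}$. The coefficients are bounded in $A$, and $C$ depends on $D$ but not on $\varepsilon$ or $n$.

Let $\widetilde{\mathcal T}(\mathbf k)$ be obtained by truncating every coefficient to the frequencies $|l|\le B$. By Lemma \ref{tame}, this changes each coefficient by at most $C_Se^{\Lambda n}B^{-S}$ in $A$. Therefore, for any $\varepsilon>0$, we can choose $S$ so large that
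\begin{equation}\label{trunc}
\sup_{\mathbf k}\|\mathcal T(\mathbf k)-\widetilde{\mathcal T}(\mathbf k)\|\le C_Se^{(C+\Lambda-\varepsilon S)n}\le\rho^4 .
\end{equation}

The two components of $\widetilde{\mathcal T}(\mathbf k)$ contain only the frequencies $k_1+\dots+k_r+l$ with $|l|\le DnB$. Each factor $U^{\pm1}$ contributes a phase $\exp(\mp i\tau|\sum_{i\in E}k_i+l'|^2)$, where $E\subset\{1,\dots,r\}$ and $|l'|\le DnB$. Thus, for a fixed component and a fixed $l$, the Fourier coefficient has the form
\begin{equation}\label{phi}
\varphi(\mathbf k)=\sum_{\psi\in\mathfrak P}c_\psi e^{i\tau\psi(\mathbf k)},
\end{equation}
with $c_\psi$ independent of $\mathbf k$. Here $\mathfrak P$ is the set of polynomials in $rd$ variables, of degree at most two and without constant term, whose coefficients are integers bounded by $H=2D^2n^2B$. Note that $\#\mathfrak P\le(2H+1)^{(Dd+1)^2}$.

Now fix $\varepsilon$, depending on $D$, $d$ and $\delta$, so small that
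\begin{equation*}
H,\quad\#\mathfrak P,\quad2(2DnB+1)^d\ \le\ \rho^{-1/5}.
\end{equation*}
By (\ref{large}) and (\ref{trunc}), one of the functions (\ref{phi}) satisfies $|\varphi(\mathbf k^0)|\ge\rho^{6/5}/(5D)$. Since $q\ge\rho^{-2}$, Lemma \ref{norming} applies. It gives $\mathbf k=(k_1,\dots,k_r)\in I_N^r$ with $|\varphi(\mathbf k)|\ge2\rho^{3/2}$.

Let $\mathcal L$ be the functional on $\mathbb X$ that takes the chosen component and its Fourier coefficient at $k_*=k_1+\dots+k_r+l$. It has norm one. In view of (\ref{trunc}),
\begin{equation}\label{high}
|\mathcal L\,\mathcal T(\mathbf k)|\ge\rho^{3/2},\qquad|k_*|\ge N-DnB\ge N/2 .
\end{equation}

\textbf{Step 4. A real perturbation.}
Let $f_i=e_{k_i}$ if $\epsilon_i=+$, and $f_i=e_{-k_i}$ if $\epsilon_i=-$. For $(z,z')$ in the closed unit polydisc of $\C^{2r}$, put
\begin{equation*}
\mathbf h(z,z')=\frac\eta{2r}\sum_{i=1}^r\big(z_if_i,\ z_i'\bar f_i\big),\qquad\|\mathbf h(z,z')\|\le\eta .
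\end{equation*}
In the Taylor series of $\mathcal LG_m(\mathbf h(z,z'))$, the monomial $\prod_{\epsilon_i=+}z_i\prod_{\epsilon_i=-}z_i'$ has the coefficient $r!\,(2r)^{-r}\mathcal L\,\mathcal T(\mathbf k)$. By (\ref{poly}), (\ref{high}) and Cauchy's estimate, the polynomial $p(z,z')=\mathcal LQ(\mathbf h(z,z'))$ has a coefficient of modulus at least $c\rho^{3/2}$, where $c>0$ depends on $D$ only.

The quantity $\max_{|z_i|\le1}|p(z,\bar z)|$ is a norm on the finite dimensional space of polynomials of degree at most $D$ in $2r$ variables. Hence $|p(z,\bar z)|\ge c'\rho^{3/2}$ for some $z$. Using (\ref{poly}) once more, we get
\begin{equation*}
|\mathcal LG_m(h,\bar h)|\ge\rho^2,\qquad\mbox{where }h=\frac\eta{2r}\sum_{i=1}^rz_if_i .
\end{equation*}
But $G_m(h,\bar h)=(w,\bar w)$ with $w=\Phi^m(u+h)-u_m$. So $w$ has a Fourier coefficient of modulus at least $\rho^2$ at $k_*$ or $-k_*$, and
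\begin{equation*}
\|\Phi^m(u+h)\|_{A^\kappa}\ge(N/2)^\kappa\rho^2-K\ge\tfrac12\rho^{-2}-K\ge e^{\delta n}.
\end{equation*}
Finally, $N^s\le Ce^{\lambda n/2}$ by the choice of $\delta$ and $n$. So (\ref{eta}) gives $\|h\|_{H^s}\le C\eta N^s\le e^{-\delta n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (3) and (4)]
For $j,K\in\mathbb N$ the set
\begin{equation*}
\mathcal F_{j,K}=\Big\{u\in C^\infty:\ \sup_n\|u_n\|_{A^{1/j}}\le K\Big\}
\end{equation*}
is closed in the Fr\'echet space $C^\infty$. Suppose that $u$ is an interior point. Then for some $s\ge1$ the set contains $u+h$ for all smooth $h$ that are small enough in $H^s$. This contradicts Lemma \ref{key}. By Baire's theorem, the complement of $\bigcup_{j,K}\mathcal F_{j,K}$ is a dense $G_\delta$. For each $\sigma>d/2$ we have $H^\sigma\subset A^{1/j}$ when $j$ is large, so (3) follows.

For (4), the sets $\{u\in H^s:\sup_n\|u_n\|_{H^\sigma}\le K\}$ are closed in $H^s$. They have empty interior, because the data found in (3) are dense in $H^s$.
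\end{proof}

\section{Appendix}

The first lemma is a form of Weyl's inequality. Recall that $N=q^2$.

\begin{lemma}\label{weyl}
Let $H\ge1$, and let $\psi$ be a polynomial of degree at most two on $\Z^\nu$ with integer coefficients. Assume that either $0<|\partial_i\partial_j\psi|\le H$ for some $i,j$, or $\psi$ is affine and $0<|\partial_j\psi|\le H$ for some $j$. Then
\begin{equation*}
\Big|\avg_{k\in[N,2N)^\nu}e^{i\tau\psi(k)}\Big|\le4\sqrt{H/q}.
\end{equation*}
\end{lemma}

\begin{proof}
We may assume that $H<q$. For an integer $c$ with $0<|c|<q$, the theory of continued fractions gives $\mathrm{dist}(c\tau/2\pi,\Z)\ge1/(2q)$. So the mean of $e^{i\tau ck}$ over $N$ consecutive integers has modulus at most $q/N=1/q$. This settles the affine case.

Otherwise, let $c=\partial_i\partial_j\psi$ and $L=\lceil q/|c|\rceil\le q$, and let $\mathbf e$ be the $i$-th unit vector. Shifting the cube by $t\mathbf e$, $0\le t<L$, changes the mean by at most $2/q$. We average over $t$ and apply the Cauchy--Schwarz inequality. The modulus of the mean is then at most
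\begin{equation*}
\frac2q+\Big(\frac1{L^2}\sum_{0\le t,t'<L}\Big|\avg_ke^{i\tau(\psi(k+t\mathbf e)-\psi(k+t'\mathbf e))}\Big|\Big)^{1/2}.
\end{equation*}
For $t\ne t'$ the polynomial in the exponent is affine. Its coefficient of $k_j$ is $c(t-t')$, which is nonzero and less than $q$ in modulus. We arrive at the bound $2/q+(1/L+1/q)^{1/2}\le4\sqrt{H/q}$.
\end{proof}

\begin{lemma}\label{norming}
Let $\varphi$ be as in (\ref{phi}), and assume that $16\,\#\mathfrak P\sqrt{H/q}\le1$. Then
\begin{equation*}
\sup_{(\Z^d)^r}|\varphi|^2\le2\,\#\mathfrak P\ \max_{I_N^r}|\varphi|^2 .
\end{equation*}
\end{lemma}

\begin{proof}
For distinct $\psi,\psi'\in\mathfrak P$, Lemma \ref{weyl} applies to $\psi-\psi'$ with $4H$ in place of $H$. Hence
\begin{equation*}
\avg_{I_N^r}|\varphi|^2\ge\sum|c_\psi|^2-8\sqrt{H/q}\,\Big(\sum|c_\psi|\Big)^2\ge\frac12\sum|c_\psi|^2 .
\end{equation*}
On the other hand, $|\varphi|^2\le\#\mathfrak P\sum|c_\psi|^2$ everywhere.
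\end{proof}

\begin{lemma}\label{ball}
Let $Y$ be a centered Gaussian vector in a finite dimensional subspace of a real Hilbert space, with $V=\mathbb E\|Y\|^2>0$. Then $\mathbb P(\|y+Y\|\le t\sqrt V)\le\sqrt e\,t$ for every vector $y$ and every $t>0$.
\end{lemma}

\begin{proof}
Let $V_j$ be the eigenvalues of the covariance of $Y$. For $\theta>0$, Gaussian integration gives
\begin{equation*}
\mathbb E\,e^{-\theta\|y+Y\|^2}\le\prod_j(1+2\theta V_j)^{-1/2}\le(1+2\theta V)^{-1/2}.
\end{equation*}
Apply Markov's inequality with $\theta=1/(2t^2V)$.
\end{proof}

\begin{lemma}\label{tame}
Let $0<\kappa\le1$, $u\in C^\infty$ and $K=\sup_m\|u_m\|_{A^\kappa}<\infty$. There is $\Lambda$ such that, for every $S\ge1$ and every entire function $f$ on $\C^2$,
\begin{equation*}
\|f(u_m,\bar u_m)\|_{A^S}\le C_{S,f}\,e^{\Lambda m}\qquad(m\ge0).
\end{equation*}
The exponent $\Lambda$ does not depend on $S$.
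\end{lemma}

\begin{proof}
Let $k_1,\dots,k_r\in\Z^d$ with $|k_1|$ the largest, and put $y=\sum_{i\ge2}|k_i|$.

\textbf{Case 1.} $y\le\la k_1\ra/S$. Then $\la k_1+\dots+k_r\ra^S\le e\la k_1\ra^S$.

\textbf{Case 2.} $y>\la k_1\ra/S$. Then $\la k_1\ra\le S\prod_{i\ge2}\la k_i\ra$, and so
\begin{equation*}
\la k_1+\dots+k_r\ra^S\le r^S\la k_1\ra^S\le Sr^S\la k_1\ra^{S-\kappa}\prod_{i\ge2}\la k_i\ra^\kappa .
\end{equation*}

Consequently, a monomial of degree $r\ge1$ in $u_m,\bar u_m$ has $A^S$ norm at most
\begin{equation*}
rK^{r-1}\left(e\|u_m\|_{A^S}+Sr^S\|u_m\|_{A^{S-\kappa}}\right).
\end{equation*}
Summing over the Taylor series of $f$, we get
\begin{equation*}
\|f(u_m,\bar u_m)\|_{A^S}\le|f(0,0)|+C_f\|u_m\|_{A^S}+C'_{S,f}\|u_m\|_{A^{S-\kappa}},
\end{equation*}
where $C_f$ does not depend on $S$. For every $\theta>0$, splitting into low and high frequencies gives $\|u_m\|_{A^{S-\kappa}}\le\theta\|u_m\|_{A^S}+C_{\theta,S}K$. Therefore
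\begin{equation}\label{tamef}
\|f(u_m,\bar u_m)\|_{A^S}\le(C_f+1)\|u_m\|_{A^S}+C''_{S,f}.
\end{equation}
Take $f_0(v,w)=e^{igvw}v$ in (\ref{tamef}). Since $a$ is smooth,
\begin{equation*}
\|u_{m+1}\|_{A^S}\le(C_{f_0}+1)\|u_m\|_{A^S}+C_S .
\end{equation*}
Hence $\|u_m\|_{A^S}\le C'_Se^{\Lambda m}$ with $e^\Lambda=C_{f_0}+2$. Another application of (\ref{tamef}) completes the proof.
\end{proof}

\end{document}
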